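# Stability and a lower bound on the shadow of black holes in Maxwell-dilaton-dRGT-like massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by recent comparisons of charged black holes in Maxwell-dilaton-dRGT-like massive gravity with the image of Sgr A\*, we ask which shadows a dynamically stable black hole of this family can cast. We first reduce the coupled radial perturbations to one wave equation and express its potential through the heat capacity and through the potential of null geodesics. For massive parameters $\eta_1,\eta_2\le0$, we then prove that the angular radius of the shadow of a stable black hole has a positive lower bound, uniform in the mass, charge, cosmological constant, graviton mass and position of the observer, if and only if $\alpha^2<7/9$ and $\beta\le0$. For $\alpha\le1/2$ the bound exceeds $1.7^\circ$. For either sign of $\beta$ we bound the number of growing modes from below in terms of the shadow angle. For Sgr A\* this gives a constraint on $\alpha$ that is optimal within a factor of 1.5. We also give a heat capacity criterion for stability, and show that a small black hole phase previously found to be thermally stable is dynamically unstable.

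## I. Introduction

The accelerated expansion of the universe [1] has renewed interest in infrared modifications of general relativity, among them a mass for the graviton. De Rham, Gabadadze and Tolley (dRGT) constructed a nonlinear mass term without the Boulware-Deser ghost [2]. Vegh's variant with a singular reference metric [3], known as dRGT-like massive gravity, has simple black hole solutions. A dilaton, suggested by string theory, is a second modification. With Liouville potentials it gives black holes that are neither asymptotically flat nor (A)dS [4].

Liu et al. combined the two [5], and Yue et al. obtained the charged solutions and their phase transitions [6]. Eslam Panah, Heidari and Soleimani [7] studied these solutions for selected parameter values. They found thermally stable small and large black holes, computed shadows, and extracted allowed ranges of the dilaton parameter $\alpha$ from the Event Horizon Telescope (EHT) data [8]. To our knowledge, the dynamical stability of the family has not been determined.

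The closest work on stability concerns vacuum gravity in higher dimensions. Without charge and graviton mass, and for $\alpha^2=n/(n+2)$, the solution is the Kaluza-Klein reduction of a black hole with horizon $S^2\times S^n$. Gibbons and Hartnoll [9] showed that such product horizons are unstable for $\Lambda=0$ and $n+2<9$, which is $\alpha^2<7/9$. Hartnoll [10] extended the analysis to AdS, where small black holes inherit the instability and sufficiently large ones do not. In that special case the number $7/9$ is therefore theirs. Radial stability of other dilaton black holes was studied in Refs. [11, 12]. Known lower bounds on shadows [13] follow from energy conditions and compare the shadow radius with the horizon radius. They do not prevent the angle seen by a distant observer from being arbitrarily small.

Here we show that stability bounds the angle itself, and we find exactly the couplings for which it does. This is our main result (Result 4). It leads to a new constraint from Sgr A\* (Result 5). Results 1 and 2 compare dynamical with thermal stability, and Result 3 concerns orbital speeds. All derivations are analytic.

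## II. Black hole solutions

The action is [6, 7]

$$
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[\mathcal R-F_{\mu\nu}F^{\mu\nu}-2(\nabla\varphi)^2-V(\varphi)+e^{-2\beta\varphi}m_g^2\sum_i\eta_iu_i\Big], \tag{1}
$$

with reference metric $c_0^2d\Omega^2$, $c_0>0$. We allow time dependence from the start and use the areal radius $\rho$:

$$
ds^2=-\sigma^2N\,dt^2+\frac{d\rho^2}{N}+\rho^2d\Omega^2 . \tag{2}
$$

Then $u_1=2c_0/\rho$, $u_2=2c_0^2/\rho^2$ and $u_3=u_4=0$.

As in Ref. [6] we take $0<\alpha<1$. Lengths are measured in units of the dilaton scale $b$ of Ref. [7], and we write

$$
\begin{gathered}
a=\alpha^2,\qquad s=\alpha\beta,\qquad p=a+s,\qquad k_1=m_g^2c_0\eta_1,\qquad k_2=m_g^2c_0^2\eta_2,\\
\kappa=1+a,\qquad\lambda=2-2a,\qquad\nu=\kappa+\lambda=3-a .
\end{gathered}
$$

Parameter values at which a denominator in Eq. (3) or (9) vanishes are excluded. The potential is

$$
V=2\Lambda e^{2\alpha\varphi}-\frac{2a\,e^{2\varphi/\alpha}}{1-a}+\frac{2aq^2e^{4\varphi/\alpha}}{2-a}-\frac{4pk_1e^{(1-2s)\varphi/\alpha}}{1-2p}-\frac{2pk_2e^{(2-2s)\varphi/\alpha}}{1-p}. \tag{3}
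$$

Gauss's law fixes the electric field to be $q/\rho^2$. With

$$
\mathcal U=1-\frac{q^2}{\rho^2}-\frac{\rho^2V}2+e^{-2\beta\varphi}(k_1\rho+k_2),
$$

the remaining field equations are

$$
\partial_\rho(\sigma\rho N)=\sigma\,\mathcal U,\qquad
\partial_\rho\ln\sigma=\rho\varphi_\rho^2+\frac{\rho\varphi_t^2}{\sigma^2N^2},\qquad
N_t=-2\rho N\varphi_t\varphi_\rho, \tag{4}
$$

$$
\partial_t\Big(\frac{\rho^2\varphi_t}{\sigma N}\Big)-\partial_\rho(\sigma\rho^2N\varphi_\rho)=\frac\sigma2\,\partial_\varphi\mathcal U . \tag{5}
$$

The angular equation follows from the Bianchi identity, because the mass term is invariant under diffeomorphisms of the $(t,\rho)$ plane.

Set $\varphi=-\alpha\ln\rho+\psi$. By the first of Eqs. (4), Eq. (5) becomes, without approximation,

$$
\partial_t\Big(\frac{\rho^2\psi_t}{\sigma N}\Big)-\partial_\rho(\sigma\rho^2N\psi_\rho)=\frac\sigma2\,e^{2\alpha\psi}\,\partial_\psi\big(e^{-2\alpha\psi}\mathcal U\big). \tag{6}
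$$

Substituting Eq. (3) gives

$$
e^{-2\alpha\psi}\mathcal U=Z_{2a,2}-\frac{q^2}{\rho^2}Z_{2a,4}-\Lambda\rho^\lambda+k_1\rho^{1+2s}Z_{2p,1}+k_2\rho^{2s}Z_{2p,2},
$$

$$
Z_{c,n}=e^{-c\psi/\alpha}\Big(1+\frac{c\,e^{n\psi/\alpha}}{n-c}\Big)=\frac n{n-c}+\frac{cn}{2a}\psi^2+O(\psi^3).
$$

Hence $e^{-2\alpha\psi}\mathcal U=U-W\psi^2+O(\psi^3)$, where

$$
U=\frac1{1-a}-\frac{2q^2}{(2-a)\rho^2}-\Lambda\rho^\lambda+\frac{k_1\rho^{1+2s}}{1-2p}+\frac{k_2\rho^{2s}}{1-p}, \tag{7}
$$

$$
W=-2+\frac{4q^2}{\rho^2}+\Big(1+\frac\beta\alpha\Big)\mathcal M,\qquad \mathcal M=-\rho^{2s}(k_1\rho+2k_2). \tag{8}
$$

There is no term linear in $\psi$, so $\psi=0$ solves Eq. (6). Equations (4) then give $\sigma=\rho^a$ and

$$
N=\frac1{1-a^2}-\frac m{\rho^\kappa}+\frac{2q^2}{(1-a)(2-a)\rho^2}-\frac{\Lambda\rho^\lambda}\nu+\frac{k_1\rho^{1+2s}}{(1-2p)(2+a+2s)}+\frac{k_2\rho^{2s}}{(1-p)(1+a+2s)}. \tag{9}
$$

This is the solution of Ref. [6], with $r=\rho^\kappa$, $f=\kappa^2\rho^{2a}N$ and time rescaled by $\kappa$. The metric function printed in Ref. [7] differs in the sign of the $q^2$ term and in one denominator of the $\eta_2$ term. The field equations require the form (9).

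By a black hole we mean a solution with a zero $\rho_+$ of $N$ at which $N_\rho>0$. Its exterior is the maximal interval above $\rho_+$ on which $N>0$. A cosmological horizon is allowed.

The dimensionless function $\mathcal M$ measures the local strength of the graviton mass. The stress tensor of the mass term has $8\pi(\text{density}+\text{tangential pressure})=\mathcal M/(2\rho^2)$. It therefore obeys the null energy condition at all radii exactly when $k_1,k_2\le0$. The optical examples of Ref. [7] mostly use these signs.

From now on $x=\ln\rho$ and a prime denotes $d/dx$. Define

$$
J=2-\frac{4q^2}{\rho^2}-\mathcal M,\qquad P=\frac{-g_{tt}}{\rho^2}=\rho^{-\lambda}N,\qquad G=-\rho^\nu P' .
$$

Term-by-term differentiation gives

$$
N'+\kappa N=U,\qquad J=\lambda U-U',\qquad G'=\rho^\kappa J,\qquad W=-J+\frac\beta\alpha\mathcal M . \tag{10}
$$

As we show next, $U$ determines the temperature, $P$ the light rays and $W$ the stability. Equations (10) connect the three.

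## III. Thermodynamics and dynamical stability

### A. Thermodynamic quantities

With the time normalization of Refs. [6, 7], the black hole whose horizon lies at $\rho$ has

$$
S=\pi\rho^2,\qquad 4\pi T=\kappa\rho^{a-1}U,\qquad \frac{2S}{C_Q}=\frac{T'}{T}=\frac{U'}U-(1-a). \tag{11}
$$

These expressions do not contain $m$. We regard them as functions of $\rho$ at fixed couplings and charge.

### B. Radial perturbations

Linearizing Eq. (6) about $\psi=0$ gives

$$
\frac{\rho^\nu}N\,\psi_{tt}-(\rho^\kappa N\psi')'+\rho^\kappa W\psi=0 . \tag{12}
$$

The metric response is included. Indeed, the linearization of Eqs. (4) is solved by

$$
\delta N=2\alpha N\psi,\qquad\delta\sigma=-2\alpha\sigma\psi,
$$

uniquely up to a change of $m$ and a reparametrization of $t$. This multiplies the $(t,\rho)$ metric by $1-2\alpha\psi$, so it is regular wherever $\psi$ is.

The spatial operator in Eq. (12) is symmetric for the norm $\int\rho^\nu N^{-1}\psi^2dx$. Its quadratic form is

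$$
E[\psi]=\int\rho^\kappa\big(N\psi'^2+W\psi^2\big)\,dx . \tag{13}
$$

We call a black hole **stable** if $E\ge0$ for every $\psi$ of compact support in the exterior. The operator is then nonnegative with Dirichlet (Friedrichs) boundary conditions.

If $E$ is negative definite on an $n$-dimensional space of such functions, we say that there are at least $n$ **growing modes**. By the min-max principle, the negative spectral subspace then has dimension at least $n$ for every self-adjoint boundary condition. Our instability statements thus do not depend on what is imposed at infinity.

Test functions need not vanish at the horizon $x_+$. Since $N$ vanishes linearly there, a cutoff that is linear in $\ln(x-x_+)$ on $\epsilon^2<x-x_+<\epsilon$ changes $E$ by $O(1/|\ln\epsilon|)$.

We now derive the consequence of stability that underlies Sec. IV. Suppose that the black hole is stable and that $\beta\mathcal M\le0$ in its exterior. By Eq. (10),

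$$
E_0[\psi]=\int\rho^\kappa(N\psi'^2-J\psi^2)\,dx\ \ge\ E[\psi]\ \ge\ 0 .
$$

Let $\psi_0$ be the solution of $(\rho^\nu P\psi_0')'+\rho^\kappa J\psi_0=0$ that is regular at the horizon, with $\psi_0(x_+)=1$.

This solution has no zero in the exterior. If it had a first zero $x_0$, let $\hat\psi$ be its truncation there. For a bump function $\eta$ around $x_0$, integration by parts gives

$$
E_0[\hat\psi+\epsilon\eta]=2\epsilon\,(\rho^\kappa N\psi_0'\eta)(x_0)+O(\epsilon^2),
$$

which is negative for one sign of $\epsilon$.

Put $\chi=\psi_0/P>0$ and $h=-P'/P$. Using $(\rho^\nu P')'=-\rho^\kappa J$, we find

$$
\rho^\nu P^3\chi'=\rho^\nu P(P\psi_0'-P'\psi_0),\qquad(\rho^\nu P^3\chi')'=-\rho^\nu P^3h^2\chi .
$$

The first expression vanishes at the horizon and the second is nonpositive, so $\chi'\le0$. Thus $w=-\chi'/\chi$ is finite throughout the exterior and satisfies

$$
w\ge0,\qquad w'=w^2+(3h-\nu)w+h^2 . \tag{14}
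$$

The mass, the charge, $\Lambda$ and the massive couplings enter Eq. (14) only through $h$, the logarithmic slope of the photon potential.

We will combine this with an elementary fact. Let $D>0$ and $B>-2D$. A finite function $z\ge0$ can satisfy $\dot z\ge z^2+Bz+D^2$ only on an interval of length at most

$$
\ell(B,D)=\int_0^\infty\frac{dz}{z^2+Bz+D^2}<\infty . \tag{15}
$$

The function $\ell$ decreases with $B$. For $|B|<2D$ it equals $\arccos(B/2D)\big/\sqrt{D^2-B^2/4}$.

### C. Heat capacity and dynamical stability

**Large black holes.** Suppose that for all $\rho\ge\rho_+$,

$$
T>0,\qquad \frac S{C_Q}\ \ge\ \frac{1-2a}5+\frac{\max(0,-\beta\mathcal M)}{2\alpha U}. \tag{16}
$$

By Eqs. (10) and (11), this implies $(\rho^\kappa U)'\ge\frac{4\nu}5\rho^\kappa U$ and $W\ge-\frac\nu5U$. Since $\rho^\kappa N=\int_{x_+}^x\rho^\kappa U\,dx$, the first inequality gives $N\le5U/(4\nu)$.

For any constant $\gamma$, integration by parts yields

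$$
E=\int\rho^\kappa\Big[N(\psi'+\gamma\psi)^2+(\gamma U-\gamma^2N+W)\psi^2\Big]dx .
$$

With $\gamma=2\nu/5$, the coefficient of $\psi^2$ is at least $\big(\frac25-\frac15-\frac15\big)\nu U=0$.

**Result 1.** *A black hole satisfying Eq. (16) is stable.*

For $\Lambda<0$ and $p<1/2$, we have $S/C_Q\to(1-a)/2$ and $\mathcal M/U\to0$ at large $\rho$. All sufficiently large black holes are then stable.

**Small black holes.** Consider a black hole of any charge, without a cosmological horizon, for which

$$
0\le\beta\le\alpha\le0.3,\quad 0\le-\Lambda\rho_+^\lambda\le\tfrac1{300},\quad 0\le k_1\rho_+^{1+2s}\le0.008,\quad 0\le-k_2\rho_+^{2s}\le0.005 . \tag{17}
$$

Rescaling $\rho$ preserves the form of $N$ and $W$, so we may set $\rho_+=1$. The condition $U(1)>0$ gives $q^2<1.07$. Dropping the negative terms of $U$ in the integral for $N$, and using $1\le1+\beta/\alpha\le2$, we get

$$
N\le\frac1{1-a^2}+\frac{|\Lambda|\rho^\lambda}\nu+\frac{k_1\rho^{1+2s}}{(1-2p)(2+j)},\qquad
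W\le-2+\frac{4q^2}{\rho^2}-k_1\rho^{1+2s}+4|k_2|\rho^{2s},
$$

where $j=a+2s\le0.27$ and $p\le0.18$.

Take $\psi=\min(1,64/\rho^2)$. All integrals converge, so $\psi$ can be cut off at large $\rho$. The contributions to $E$ are bounded as follows. In the first row we use $8^a(1-2a)>0.98$ for $a\le0.09$.

| Term | Upper bound | At most |
|---|---|---|
| constant | $\dfrac2\kappa-\dfrac{4(1-2a)8^\kappa}{(1-a^2)\nu}$ | $-8.40$ |
| $q$ | $\dfrac{4q^2}{1-a}$ | $4.71$ |
| $\Lambda$ | $\dfrac{4\lvert\Lambda\rvert\,8^\nu}{\kappa\nu}$ | $2.28$ |
| $k_1$ | $k_1\Big[\dfrac{2p}{1-2p}\,\dfrac{4\cdot8^{2+j}}{4-j^2}+\dfrac1{2+j}\Big]$ | $0.52$ |
| $k_2$ | $\dfrac{16\lvert k_2\rvert\,8^{1+j}}{(1+j)(3-j)}$ | $0.38$ |

The sum is negative.

**Result 2.** *Every black hole without a cosmological horizon that satisfies Eq. (17) is unstable, whatever its charge and heat capacity.*

The thermodynamic examples of Ref. [7] are built on $Q=b=\beta=-\eta_2=-\Lambda=0.1$, $c_0=1$ and $m_g=0.2$, with $\alpha=0.2$ or $0.3$ and $\eta_1=0.5$ or $1$. In our units these values are $q=1$, $\Lambda=-10^{-3}$, $0<k_1\le0.004$ and $k_2=-0.004$.

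For them $U$ is increasing, so there is no cosmological horizon. Equation (11) gives $T'<0$ at $\rho=1.8$, so the first divergence of $C_Q$ occurs below this radius. Finally, Eq. (17) holds for all $\rho_+\le1.8$. The whole small black hole phase $S_0<S<S_{div_1}$ of these examples is therefore dynamically unstable, although it has $T>0$ and $C_Q>0$.

## IV. Optical features

### A. Photonic radius and circular orbits

A light ray with energy $\mathcal E$ and angular momentum $\mathcal L$ obeys $\sigma^2\dot\rho^2=\mathcal E^2-\mathcal L^2P$. Photon spheres are thus the zeros of $G$. At a maximum $\rho_{ph}$ of $P$ we have $G'\ge0$, that is,

$$
G(\rho_{ph})=0,\qquad J(\rho_{ph})\ge0 . \tag{18}
$$

The charge contributes $4q^2\rho^{a-1}/(1-a)$ to $G$. A nondegenerate maximum therefore moves inward as $q^2$ grows. The opposite trend in Ref. [7] comes from the sign noted below Eq. (9).

Now define

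$$
v^2=\tfrac12\big[\ln(-g_{tt})\big]'=1-\frac h2 .
$$

Where it lies between 0 and 1, this is the squared speed of a circular geodesic relative to static observers. If $v^2\le0.15$ on an interval, then $h\ge1.7$ there, and Eq. (14) gives $w'\ge w^2+2.1w+1.7^2$. The length of the interval in $x$ is then at most $\ell(2.1,1.7)<0.68<\ln2$.

**Result 3.** *Let $\beta\mathcal M\le0$ in the exterior of a stable black hole. Then every shell $[\rho,2\rho]$ in the exterior contains a radius at which $v^2>0.15$.*

Such a black hole has no extended Newtonian region, at any distance.

### B. Shadow radius

Consider a static observer at $\rho_O$ in the exterior. Let $P_O=P(\rho_O)$, and let $P_{ph}$ be the maximum of $P$ on $[\rho_+,\rho_O]$. If $P_{ph}=P_O$, the shadow covers at least half of the sky. Otherwise the maximum is attained at a photon sphere $\rho_{ph}<\rho_O$, and the angular radius $\theta$ of the shadow is given by [14]

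$$
\sin^2\theta=\frac{P_O}{P_{ph}} . \tag{19}
$$

We need only treat the second case. Assume that the black hole is stable, that $k_1,k_2\le0$ and $\beta\le0$, and that $a<7/9$. Then $\beta\mathcal M\le0$, so Eq. (14) holds. Put $\xi=x-x_{ph}$.

**Step 1: the shape of $P$.** The function $J$ is a constant minus nonnegative multiples of exponentials of $\xi$. It is therefore concave, and $J(0)\ge0$ by Eq. (18). It is positive somewhere in $\xi>0$, since otherwise $P$ would not decrease. Hence $J$ is positive on an initial interval. Beyond that interval, if it ends, $J$ is negative and decreasing.

It follows that $G$ is initially positive and changes sign at most once. If the observer lies beyond this sign change, moving the observer inward to it decreases $\theta$. So we may assume $G>0$ on $(0,\xi_O)$.

We claim that on this interval

$$
\frac{G'}G\ \text{ is nonincreasing},\qquad\frac{G'}G\le\kappa+\frac2\xi . \tag{20}
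$$

Where $J\le0$, both statements are immediate, because $G'$ is nonpositive and decreasing while $G$ is positive and decreasing. Where $J>0$,

$$
\frac G{G'}=\int_0^\xi e^{-\kappa u}\,\frac{J(\xi-u)}{J(\xi)}\,du .
$$

A positive concave function is log-concave, so the ratio in the integrand is nondecreasing in $\xi$. This proves the first statement.

Concavity and $J(0)\ge0$ also give $J(\xi-u)/J(\xi)\ge1-u/\xi$. With $y=\kappa\xi$,

$$
\frac G{G'}\ge\frac{y-1+e^{-y}}{\kappa y}\ge\frac y{\kappa(y+2)},
$$

where the last step is the inequality $e^{-y}\ge(2-y)/(2+y)$. This proves the second statement.

**Step 2: a variable adapted to the observer.** Define

$$
Y=P-P_O,\qquad H=-\frac{Y'}Y,\qquad\tau=\ln\frac{Y(0)}Y,\qquad\mu=-\frac{P''}{P'}=\nu-\frac{G'}G .
$$

Then $\tau'=H>0$, and $\tau$ runs from $0$ to $\infty$ between the photon sphere and the observer. Also

$$
H'=H(H-\mu).
$$

We use the familiar argument that a log-concave density has an increasing hazard rate [15]. By Eq. (20), $\mu$ is nondecreasing. Where $\mu>0$, it follows that

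$$
Y=\int_\xi^{\xi_O}(-P')\,d\xi\le\frac{-P'}{\mu}.
$$

Thus $H\ge\mu$ everywhere. So $H$ is nondecreasing, and $\tau\le\xi H$. Using Eq. (20) again,

$$
H\ge\mu\ge\lambda-\frac2\xi\ge\lambda-\frac{2H}\tau,\qquad\text{so that}\qquad\frac1H\le\frac1\lambda\Big(1+\frac2\tau\Big).
$$

Consequently

$$
1+\frac{\nu-\mu}H\ \le\ 1+\frac\kappa H+\frac2{\xi H}\ \le\ \frac\nu\lambda\Big(1+\frac2\tau\Big). \tag{21}
$$

The right side contains no parameter other than $\alpha$.

**Step 3: the bound.** Put $z=w/H\ge0$. By Eq. (19), $Y(0)=P_O\cot^2\theta$, and therefore

$$
\zeta\equiv\frac hH=\frac YP=\frac1{1+e^\tau\tan^2\theta}.
$$

Equations (14) and (21) give

$$
\frac{dz}{d\tau}=z^2+\Big(3\zeta-1-\frac{\nu-\mu}H\Big)z+\zeta^2\ \ge\ z^2+\Big[3\zeta-\frac\nu\lambda\Big(1+\frac2\tau\Big)\Big]z+\zeta^2 .
$$

The condition $a<7/9$ is equivalent to $\nu<5\lambda$. We can therefore choose $\tau_0>0$ and $0<\zeta_0<1$, depending only on $\alpha$, such that

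$$
B_0\equiv3\zeta_0-\frac\nu\lambda\Big(1+\frac2{\tau_0}\Big)>-2\zeta_0 .
$$

On the interval $\tau_0\le\tau\le\ln[(\zeta_0^{-1}-1)\cot^2\theta]$, if it is nonempty, we have $\zeta\ge\zeta_0$ and hence $dz/d\tau\ge z^2+B_0z+\zeta_0^2$. Since $z$ is finite, Eq. (15) bounds the length of this interval. In all cases,

$$
\boxed{\ \cot^2\theta\ \le\ \frac{\zeta_0}{1-\zeta_0}\,\exp\big[\tau_0+\ell(B_0,\zeta_0)\big].\ } \tag{22}
$$

Two explicit choices are:

i) For $\alpha\le1/2$ we have $\nu/\lambda\le11/6$. Taking $\tau_0=2$ and $\zeta_0=0.9$ gives $\ell<2.82$ and $\cot^2\theta<1120$. Thus $\theta>1.7^\circ$.

ii) For $\alpha\le0.8$ we have $\nu/\lambda<3.278$. Taking $\tau_0=6$ and $\zeta_0=0.95$ gives $\ell<4.4$ and $\cot\theta<800$. Thus $\theta$ exceeds 4 arcminutes.

We next show that neither condition on the couplings can be removed.

**No bound for $\alpha^2\ge7/9$.** Take $q=\Lambda=k_1=k_2=0$ and $m>0$. Then $S/C_Q=-(1-a)/2$, and Eq. (16) holds exactly when $a\ge7/9$. These black holes are stable by Result 1. Since $P\to0$ at infinity, $\theta\to0$ as the observer recedes.

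**No bound for $\beta>0$.** Take $q=k_1=0$ and $k_2=-1$. Then $J=2-2e^{2sx}$, and $W>0$ for $x>-x_*$, where $x_*=\ln(1+\beta/\alpha)/(2s)>0$.

Fix a small $x_O>0$. Choose $m$ and $\Lambda$ so that $P'(x_O)=0$ and $P(x_O)=\epsilon>0$. For $|x|\le3x_O$, Eq. (10) integrates to

$$
P=\epsilon+\frac{2s}3(x-x_O)^2\big[x+2x_O+O(x_O^2)\big].
$$

For $\epsilon\ll s\,x_O^3$ there is a horizon near $-2x_O>-x_*$ and a photon sphere near $-x_O$. For $x>x_O$, $P$ increases. Since $W>0$ throughout the exterior, the black hole is stable. As $\epsilon\to0$ at fixed $x_O$, Eq. (19) gives $\theta\to0$.

Together these arguments prove the main result.

**Result 4.** *Fix $0<\alpha<1$ and $\beta$. Let $\theta_*(\alpha,\beta)$ be the infimum of the angular radius of the shadow over all static observers and all stable black holes with $\eta_1,\eta_2\le0$ and arbitrary mass, charge, $\Lambda$ and $m_g$. Then*

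$$
\theta_*(\alpha,\beta)>0\quad\Longleftrightarrow\quad\alpha^2<\frac79\ \text{ and }\ \beta\le0 .
$$

*In that case Eq. (22) holds. In particular, $\theta_*>1.7^\circ$ for $\alpha\le1/2$.*

When $m_g=0$ the coupling $\beta$ drops out of the action, and Eq. (22) holds for every $\alpha^2<7/9$.

## V. Constraints from the EHT observation

Reference [7] uses $\beta>0$, where a stable black hole can have a small shadow. We now find how strong the mass term must be for this to happen for a distant observer. The signs of $\beta$, $\eta_1$, $\eta_2$ and $\Lambda$ are arbitrary in this section.

Suppose that, for some constants $\delta,\epsilon\ge0$,

$$
\mathcal M\ge-\delta\quad\text{and}\quad\Big(1+\frac\beta\alpha\Big)\mathcal M\le\epsilon\qquad\text{on }[\rho_{ph},\rho_O]. \tag{23}
$$

Define

$$
\omega^2=\frac{2-\epsilon}{2+\delta}\,\kappa\lambda-\frac{\kappa^2}4,\qquad
L=\min\Big\{\ln\frac{\rho_O}{\rho_{ph}},\ \frac{\ln\cot\theta}{1-a}\Big\}, \tag{24}
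$$

and assume that both are positive. Let $N_0=(2+\delta)/(\kappa\lambda)$.

We first bound $N$. Since $J\le2+\delta$, integrating Eq. (10) outward from the photon sphere gives $-P'\le\lambda N_0\rho^{-\lambda}$. Integrating this inward from the observer gives $P\le P_O+N_0\rho^{-\lambda}$. At the photon sphere the last inequality reads $P_O\cot^2\theta\le N_0\rho_{ph}^{-\lambda}$. Therefore, for $0\le\xi\le L$,

$$
N\le N_0A,\qquad A=1+e^{\lambda(\xi-L)} .
$$

Next, Eq. (18) gives $4q^2/\rho_{ph}^2\le2+\delta$. Hence

$$
-W\ge N_0K,\qquad K=\omega^2+\frac{\kappa^2}4-\kappa\lambda e^{-2\xi}.
$$

For $\psi$ supported in $[0,L]$ it follows that

$$
E[\psi]\le N_0\rho_{ph}^\kappa\int_0^Le^{\kappa\xi}\big(A\psi'^2-K\psi^2\big)\,d\xi . \tag{25}
$$

Let $\psi$ be a nonzero solution of the Euler-Lagrange equation of the right side with $\psi(0)=0$. Introduce a Prüfer angle [16] by $A\psi'/\psi=\omega\cot\Theta-\kappa/2$, with $\Theta(0)=0$. Then

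$$
\begin{aligned}
\omega\Theta'&=\omega^2-\kappa\lambda e^{-2\xi}\sin^2\Theta-\Big(1-\frac1A\Big)\Big(\omega\cos\Theta-\frac\kappa2\sin\Theta\Big)^2\\
&\ge\omega^2-\kappa\lambda\Big(e^{-2\xi}+1-\frac1A\Big),
\end{aligned}
$$

because $\omega^2+\kappa^2/4\le\kappa\lambda$. The integral of the subtracted term over $[0,L]$ is at most $1-a^2+(1+a)\ln2<2$. Thus

$$
\Theta(L)>\omega L-\frac2\omega .
$$

Each positive multiple of $\pi$ below $\Theta(L)$ gives a zero of $\psi$ in $(0,L)$. By Sturm's oscillation theorem [16], the number of these zeros equals the number of negative Dirichlet eigenvalues of the form on the right of Eq. (25).

**Result 5.** *Under the conditions (23), with $\omega^2>0$ and $L>0$, the number of growing modes is at least*

$$
\Big\lfloor\frac1\pi\Big(\omega L-\frac2\omega\Big)\Big\rfloor . \tag{26}
$$

The EHT shadow diameter of Sgr A\* is $48.7\pm7\ \mu$as [8], so $\theta<35\ \mu$as at $3\sigma$ and $\ln\cot\theta>22$. We also take $\rho_O/\rho_{ph}\ge10^9$. This holds in any model whose shadow radius $\rho_O\sin\theta$ is at least $\rho_{ph}/5$. Then $L\ge20$, and Eq. (26) gives a growing mode whenever $\omega^2\ge0.165$. We draw three conclusions.

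**i) Vanishing graviton mass.** Here $\delta=\epsilon=0$ and $\omega^2=(1+a)(7-9a)/4$. Every model of Sgr A\* with $0<\alpha\le0.85$ is unstable, for every charge and every $\Lambda$. For $\alpha\le1/2$ it has at least seven growing modes.

**ii) Nonzero graviton mass.** Let $\alpha\le1/2$ and $\mathcal M\ge-0.02$ on $[\rho_{ph},\rho_O]$. This includes all $\eta_1,\eta_2\le0$. The values $\delta=0.02$ and $\epsilon=1.4$ give $\omega^2>0.166$. Stability therefore requires

$$
\max_{[\rho_{ph},\rho_O]}\Big(1+\frac\beta\alpha\Big)\mathcal M>1.4 . \tag{27}
$$

In particular, suppose that the mass term is weak between the source and us, with $\mathcal M_*\equiv\max|\mathcal M|\le0.02$. Then

$$
\alpha<0.73\,|\beta|\,\mathcal M_* . \tag{28}
$$

For the value $\beta=0.15$ used in Ref. [7], this gives $\alpha<0.11\,\mathcal M_*\le0.0022$.

**iii) Optimality.** Take $\beta>0$, $q=\Lambda=k_1=0$, $k_2=-\alpha/\beta$ and $\rho_+=1$. Then $W>0$ in the exterior, so the black hole is stable. As $\alpha\to0$, the metric tends to the Schwarzschild metric on any fixed range of radii, while $\alpha/(\beta\mathcal M_*)\to1/2$. The constant $0.73$ in Eq. (28) therefore cannot be lowered below $1/2$.

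The ranges of $\alpha$ in Ref. [7] were obtained by fitting the ratio of shadow radius to mass, for an observer at $r_O=10$ with $m_0=1$. Equations (27) and (28) use the observed angle itself and hold for every mass, charge and cosmological constant.

## VI. Growth rate

The instability does not become slow when $\alpha$ is small. The reason is that the term $\alpha^2e^{2\varphi/\alpha}$ in Eq. (3) vanishes on the background as $\alpha\to0$, but its second derivative does not.

Consider the limit in which $\alpha$, $q$, $\Lambda$ and $(1+|\beta|/\alpha)k_i$ tend to zero, with $\beta$ bounded and $\rho_+=1$. Then $N\to1-1/\rho$ and $W\to-2$. For $\psi=\sqrt{\rho-1}\,e^{-(\rho-1)/2}$, the energy and squared norm are

$$
\int_1^\infty\big[\rho(\rho-1)\psi_\rho^2-2\psi^2\big]d\rho=-1,\qquad
\int_1^\infty\frac{\rho^3\psi^2}{\rho-1}\,d\rho=16 .
$$

This function is not an eigenfunction. Some compactly supported function therefore has Rayleigh quotient strictly below $-1/16$, and by continuity this persists near the limit.

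The e-folding time is then shorter than $4\rho_+\simeq8M$. For the mass of Sgr A\* this is under three minutes.

## VII. Conclusions

We reduced the radial perturbations of black holes in Maxwell-dilaton-dRGT-like massive gravity to one equation and related it to their thermodynamic and optical properties. We found the following.

i) For $\eta_1,\eta_2\le0$, stability imposes a uniform lower bound on the angular size of the shadow exactly when $\alpha^2<7/9$ and $\beta\le0$. For $\alpha\le1/2$ the bound is more than eight orders of magnitude above the angle observed for Sgr A\*.

ii) For $\alpha\le1/2$ and a weak mass term, a stable model of Sgr A\* must satisfy $\alpha<0.73|\beta|\mathcal M_*$. The constant is optimal within a factor of 1.5.

iii) The heat capacity condition (16) implies radial stability. A positive heat capacity alone does not, and the small black hole phase in the basic examples of Ref. [7] is unstable.

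Our statements of stability concern radial perturbations only. Our instabilities and necessary conditions remain valid when nonspherical perturbations are admitted, since these can only shrink the stable set. The numerical constants obtained from Eq. (22) are not claimed to be optimal. The exact value of $\theta_*$, the effect of rotation and the end state of the instability remain open.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. **106**, 231101 (2011).

[3] D. Vegh, arXiv:1301.0537.

[4] K. C. K. Chan, J. H. Horne and R. B. Mann, Nucl. Phys. B **447**, 441 (1995).

[5] B. Liu, R.-H. Yue, D.-C. Zou, L. Zhang, Z.-Y. Yang and Q. Pan, Phys. Rev. D **109**, 064013 (2024).

[6] R.-H. Yue, K.-Q. Qian, B. Liu and D.-C. Zou, arXiv:2403.13328.

[7] B. Eslam Panah, N. Heidari and M. Soleimani, arXiv:2512.03832.

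[8] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **930**, L12 (2022).

[9] G. Gibbons and S. A. Hartnoll, Phys. Rev. D **66**, 064024 (2002).

[10] S. A. Hartnoll, arXiv:hep-th/0305001.

[11] S. S. Yazadjiev, arXiv:hep-th/0504152.

[12] D. Astefanesei et al., arXiv:1912.02192.

[13] S. Hod, arXiv:2603.03421; J. Fu and Y. Song, arXiv:2606.27795.

[14] V. Perlick and O. Yu. Tsupko, Phys. Rep. **947**, 1 (2022).

[15] R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability* (Wiley, 1965).

[16] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Chap. XI.
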